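\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\id}{\mathrm{id}}

\title{The second eigenvalue of random quantum channels.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Haar-distributed isometry defines a quantum channel on $n\times n$ matrices with $k$ Kraus operators. This channel is not self-adjoint, and its invariant state has no closed form. We prove that the modulus of its second eigenvalue is $(1+o(1))/\sqrt k$ for every $k\geqslant 2$, fixed or growing with $n$, as predicted by Bruzda et al. For fixed $k$, earlier work gave a gap only for $k\geqslant 169$, and without the sharp constant. The result extends to mixed environments. We also prove that these channels have a cutoff at an entropic time, and that random translation-invariant matrix product states, isometric or Gaussian, have correlation length $2/\log k+o(1)$. The proofs adapt Coste's method for random walks on random digraphs.
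\end{abstract}

\maketitle

\section{Introduction and statement of the results.}

\subsection{Random channels.}

Let $\mathcal M_n$ be the space of complex $n\times n$ matrices. A \emph{state} is a positive semidefinite matrix of trace one, and a \emph{channel} is a completely positive, trace-preserving linear map. Given an integer $k$, a state $\beta$ on $\C^k$ and a Haar-distributed unitary $U$ on $\C^k\otimes\C^n$, we consider the channel
\begin{equation}\label{def:Phi}
\Phi(X)=\Tr_{\C^k}\big[U(\beta\otimes X)U^*\big],\qquad X\in\mathcal M_n .
\end{equation}
Its powers describe a system which interacts, always through the same $U$, with a succession of environments prepared in the state $\beta$.

By invariance of the Haar measure, we may take $\beta=\mathrm{diag}(\beta_1,\dots,\beta_r,0,\dots,0)$ with all $\beta_b>0$. Cut $U$ into $n\times n$ blocks $K_{ab}$. Then
\[
\Phi=\sum_{b=1}^r\beta_b\Phi_b,\qquad \Phi_b(X)=\sum_{a=1}^kK_{ab}XK_{ab}^*,
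\]
and each $\Phi_b$ is a channel. The main case is that of a \emph{pure} environment, $r=1$. Then $\Phi$ is the channel given by a Haar isometry $\C^n\to\C^k\otimes\C^n$, the standard model of a random channel with $k$ Kraus operators.

Both $k$ and $\beta$ may depend on $n$. Our only assumption is that, for some constant $\Delta$,
\begin{equation}\label{H}\tag{H}
k\geqslant 2\qquad\text{and}\qquad r\leqslant\Delta .
\end{equation}

\subsection{Statement of the theorem and examples.}

We list the $n^2$ eigenvalues of $\Phi$, with multiplicity, so that $1=\lambda_1\geqslant|\lambda_2|\geqslant\dots\geqslant|\lambda_{n^2}|$. The relevant parameter is
\[
\rho:=\sqrt{\frac{\Tr\beta^2}{k}} .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{H}. With probability at least $1-Cn^{-1/4}$,
\[
\left|\frac{|\lambda_2|}{\rho}-1\right|\leqslant\frac{2\log n}{n^{1/4}} .
\]
The constant $C$ depends only on $\Delta$.
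\end{theorem}

\begin{corol}\label{cor:iso}
For every fixed $k\geqslant2$, the channel with $k$ Kraus operators given by a Haar isometry satisfies $|\lambda_2|\to1/\sqrt k$ in probability as $n\to\infty$.
\end{corol}

\begin{remark}
The estimate is relative and uniform in $k$. For a pure environment with $k=n^2$, it gives $n|\lambda_2|\to1$. For fixed $k$ and $\beta=I/k$, it gives $|\lambda_2|\to1/k$.
\end{remark}

\subsection{Cutoff at the entropic time.}

When $|\lambda_2|<1$, the channel has a unique invariant state $\pi_\star$. For $\nu\in\{1,2\}$, define
\[
d_\nu(t)=\sup_\xi\ \frac12\big\Vert(\Phi^t\otimes\id)(\xi)-\pi_\star\otimes\Tr_1\xi\big\Vert_1 ,
\]
where $\xi$ ranges over the states on $\C^n\otimes\C^{n^{\nu-1}}$, and $\Tr_1$ is the trace over the first factor. Thus $d_1(t)$ is the trace distance to equilibrium from the worst initial state. The quantity $d_2(t)$ allows entangled inputs, and is half the diamond-norm distance between $\Phi^t$ and its limit.

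Let $B_1,B_2,\dots$ be independent, with $\mathbb P(B_s=b)=\beta_b$, and put
\[
Z_t=\sum_{s=1}^t\log\frac{k}{\beta_{B_s}},\qquad a_n=22\log\log n .
\]

\begin{theorem}\label{thm:mix}
Assume \eqref{H}. With probability at least $1-Cn^{-3}$, for $\nu\in\{1,2\}$ and all $t\geqslant1$,
\[
\mathbb P(Z_t\leqslant\nu\log n-a_n)-\frac{C}{\log n}\ \leqslant\ d_\nu(t)\ \leqslant\ \mathbb P(Z_t\leqslant\nu\log n+a_n)+\frac{C}{\log n}.
\]
\end{theorem}

The increments of $Z_t$ have mean $h=\log k-\Tr(\beta\log\beta)$. Let $v$ be their variance. If $v=0$ then $Z_t=th$, and otherwise the central limit theorem applies. This gives the following.

\begin{corol}
Fix $k\geqslant2$ and $\beta$. The distance $d_\nu$ has a cutoff at time $t_\nu=\nu\log(n)/h$. If $v=0$, in particular for a pure environment, the window is $O(\log\log n)$. If $v>0$, then for every real $x$,
\[
d_\nu\Big(\big\lfloor t_\nu+x\sqrt{vt_\nu}/h\big\rfloor\Big)\longrightarrow\frac1{\sqrt{2\pi}}\int_x^\infty e^{-y^2/2}\,\mathrm dy\qquad\text{in probability.}
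\]
\end{corol}

The spectral gap therefore depends on the purity of $\beta$, whereas the mixing time depends on its von Neumann entropy.

\subsection{Random matrix product states.}

Let $\beta$ be pure. The isometry defining $\Phi$ also defines a translation-invariant state $\langle\cdot\rangle$ on an infinite spin chain, with local dimension $k$ and bond dimension $n$ \cite{FNW}; the construction is recalled in Section \ref{sec:mps}. Its transfer operator is $\Phi$, and its \emph{correlation length} is $-1/\log|\lambda_2|$. By Corollary \ref{cor:iso}, this length tends to $2/\log k$. The decay of correlations also holds with a prefactor that is only polylogarithmic in the bond dimension.

\begin{corol}\label{cor:mps}
With probability at least $1-Cn^{-3}$, for all $1\leqslant t\leqslant n^{1/3}$ and all Hermitian observables $O,O'$ supported on two finite intervals with $t$ sites between them,
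\[
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\leqslant C\,t^5(\log n)^{10}\,k^{-t/2}\,\Vert O\Vert\,\Vert O'\Vert .
\]
\end{corol}

Another common model uses Gaussian tensors \cite{LPG}. Let $G_1,\dots,G_k\in\mathcal M_n$ have independent centered complex Gaussian entries of variance $1/(kn)$. The transfer operator $\Theta(X)=\sum_aG_aXG_a^*$ does not preserve the trace, so neither of its leading eigenvectors is explicit.

\begin{theorem}\label{thm:gauss}
For every fixed $k\geqslant2$, we have $\lambda_1(\Theta)\to1$ and $|\lambda_2(\Theta)|\to1/\sqrt k$ in probability.
\end{theorem}

\subsection{Motivation, background and related work.}

\subsubsection*{The prediction.}
The spectra of random channels were studied by Bruzda, Cappellini, Sommers and \.Zyczkowski \cite{BCSZ}, and then with Smaczy\'nski \cite{BSCSZ}. From simulations and a comparison with the real Ginibre ensemble, they predicted that the non-trivial eigenvalues lie in a disk whose radius is the inverse square root of the number of Kraus operators. See \cite{KNPPZ} for the various definitions of the ensemble. Nechita and Pellegrini \cite{NP} proved that the model \eqref{def:Phi} converges to a unique invariant state at fixed $n$.

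\subsubsection*{Quantum expanders.}
Hastings \cite{Has} obtained sharp bounds for averages of conjugations by independent Haar unitaries. This was developed by Pisier \cite{Pis} and by Bordenave and Collins \cite{BC}. Such channels are unital, so their invariant state is $I/n$.

The closest earlier result on Haar isometries is due to Gonz\'alez-Guill\'en, Junge and Nechita \cite{GJN}. They bound the second singular value by a constant multiple of $k^{-1/2}$, and deduce a spectral gap for $k\geqslant169$. Lancien and P\'erez-Garc\'ia \cite{LPG} prove a bound of the same order for Gaussian tensors, which gives a gap for large $k$. See \cite{LY} for other distributions, and \cite{HBS} for chains in which the tensors at different sites are independent. To our knowledge, for the two translation-invariant models considered here, the limit of $|\lambda_2|$ was not known for any fixed $k\geqslant2$, and no gap uniform in $n$ was known for small $k$.

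\subsubsection*{Unknown stationary distributions.}
The random walk on a random digraph presents the same difficulty: it is not reversible, and its equilibrium is a complicated random vector. Coste \cite{Coste}, building on \cite{Bor}, bounded its second eigenvalue without identifying this vector. He telescopes a high power of the transition matrix against its expectation, eliminates the resulting terms by using the constant eigenvector, and applies the trace method to the centered product that remains. We follow this plan, with trace preservation in the role of the constant eigenvector. A lower bound for the digraph model was recently given by Bordenave and Zhu \cite{BZ}.

\subsubsection*{Cutoff.}
Theorem \ref{thm:mix} is a quantum counterpart of the entropic cutoff of Bordenave, Caputo and Salez \cite{BCS}, from whom we take the idea of discarding trajectories of atypical weight. The passage from sharp norm bounds to cutoff is in the spirit of Lubetzky and Peres \cite{LP}. Cutoff for quantum Markov chains was introduced in \cite{KRW}.

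\medskip
We leave two questions open.
\begin{enumerate}
\item For fixed $k$, what is the order of the fluctuations of $|\lambda_2|$? We do not expect the exponent $1/4$ to be optimal.
\item For a pure environment, is the cutoff window bounded?
\end{enumerate}

\subsection{Conventions and notations.}

We write $[n]=\{1,\dots,n\}$ and $N=kn$. The letter $C$ denotes constants that depend only on $\Delta$, and also on $k$ in Section \ref{sec:gauss}. We always assume that $n$ is large. Logarithms are natural.

On matrices, $\Tr$ is the trace, $\Vert\cdot\Vert_1$ the trace norm and $\Vert\cdot\Vert_2$ the Hilbert--Schmidt norm. For a linear map $A$ on $\mathcal M_n$, we write $\tr A$ for its trace and $\Vert A\Vert$ for its operator norm with respect to $\Vert\cdot\Vert_2$. Its entries are defined by $A(X)_{ii'}=\sum_{j,j'}A(ii',jj')X_{jj'}$.

A permutation $\sigma$ of $[p]$ has $\#\sigma$ cycles. It is a product of $|\sigma|=p-\#\sigma$ transpositions.

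\section{Proof of the main theorem.}

\subsection{Outline.}

Since $\Phi$ is not normal, we estimate its high powers rather than its singular values. These powers are dominated by the eigenvalue $1$. In a moment expansion of $\Phi^t$, the corrections to this leading term are polynomially small in $n$. For $t\gg\log n$ they are far larger than $\rho^t$, so they have to be removed exactly.

Two cancellations achieve this. The first is algebraic: subtracting $\E\Phi$ replaces the eigenvalue $1$ by $0$ and leaves all the others unchanged, whatever the invariant state is. The second is combinatorial: in the moments of the centered operator, every term in which some factor is averaged on its own disappears. The remaining terms carry the correct power of $k$, and they can be counted by solving a conjugacy equation in the symmetric group. The resulting expansion is accurate for $t$ as large as a power of $n$, which yields both bounds. Unlike in \cite{Coste}, no tangled configurations need to be removed.

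\subsection{Definitions: the centered channel.}

Let $D(X)=\Tr(X)I/n$. Since $\E[U_{xy}\overline{U_{x'y'}}]=\delta_{xx'}\delta_{yy'}/N$, we have $\E\Phi_b=D$ for every $b$. Define
\[
\Psi_b=\Phi_b-D,\qquad\Psi=\Phi-D=\sum_b\beta_b\Psi_b .
\]
For a word $\bb=(b_1,\dots,b_t)\in[r]^t$, put $\Phi_\bb=\Phi_{b_1}\cdots\Phi_{b_t}$ and $\Psi_\bb=\Psi_{b_1}\cdots\Psi_{b_t}$. For a probability vector $\alpha$ on $[r]$, put $\alpha(\bb)=\prod_s\alpha_{b_s}$.

\begin{lem}\label{lem:alg}
The following statements hold for every $U$.
\begin{enumerate}
\item If $\Tr X=0$, then $\Phi_\bb(X)=\Psi_\bb(X)$ for every word $\bb$.
\item The eigenvalues of $\Psi$ are $0,\lambda_2,\dots,\lambda_{n^2}$.
\item For every $t\geqslant 1$, $\Phi^t=\Psi^t+\sum_{s=0}^{t-1}\Psi^sD$. If $|\lambda_2|<1$, then $\pi_\star=\sum_{s\geqslant0}\Psi^s(I/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The hyperplane $\mathcal H$ of traceless matrices is invariant under each $\Phi_b$, and $D$ vanishes on it. This proves (1). The maps $\Phi$ and $\Psi$ agree on $\mathcal H$, and they act on $\mathcal M_n/\mathcal H$ as $1$ and $0$ respectively. This proves (2). For (3), write
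\[
\Phi^t-\Psi^t=\sum_{s=0}^{t-1}\Psi^s(\Phi-\Psi)\Phi^{t-1-s}
\]
and use $D\Phi=D$. Then apply the identity to a state and let $t\to\infty$.
\end{proof}

\subsection{Proof of the main theorem.}

The proof rests on two estimates. The first allows general coefficients, which will be needed for Theorem \ref{thm:mix}.

\begin{prop}\label{prop:norm}
Let $1\leqslant t\leqslant n^{1/3}$. Let $\alpha$ be a probability vector on $[r]$, and let $c:[r]^t\to\mathbb R$ satisfy $c(\bb)^2\leqslant\alpha(\bb)$ for all $\bb$. With probability at least $1-n^{-4}$,
\[
\Big\Vert\sum_{\bb\in[r]^t}c(\bb)\Psi_\bb\Big\Vert\leqslant C(t\log n)^5k^{-t/2}.
\]
\end{prop}

\begin{prop}\label{prop:trace}
Let $T$ be an integer with $n^{1/10}\leqslant T\leqslant2n^{1/4}$. With probability at least $1-C/T$, there is an integer $t\in[T,2T]$ such that $|\tr\Psi^t|\geqslant\rho^t$.
\end{prop}

We now deduce Theorem \ref{thm:main}. Apply Proposition \ref{prop:norm} with $\alpha_b=\beta_b^2/\Tr\beta^2$ and $c(\bb)=\beta(\bb)(\Tr\beta^2)^{-t/2}$. By a union bound, with probability at least $1-n^{-3}$,
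\begin{equation}\label{eq:good}
\Vert\Psi^t\Vert\leqslant C(t\log n)^5\rho^t\qquad\text{for all }1\leqslant t\leqslant n^{1/3}.
\end{equation}
Lemma \ref{lem:alg} gives $|\lambda_2|^t\leqslant\Vert\Psi^t\Vert$. The choice $t=\lfloor n^{1/3}\rfloor$ yields
\[
|\lambda_2|\leqslant\rho\,(1+Cn^{-1/3}\log n),
\]
which is stronger than the required upper bound.

The same lemma gives $|\tr\Psi^t|\leqslant n^2|\lambda_2|^t$. On the event of Proposition \ref{prop:trace} with $T=\lceil n^{1/4}\rceil$, we obtain
\[
|\lambda_2|\geqslant\rho\,n^{-2/T}\geqslant\rho\,(1-2n^{-1/4}\log n).
\]
This completes the proof. \qed

\subsection{Organisation of the rest of the paper.}

Section \ref{sec:wg} expands centered products of entries of $U$ as sums over diagrams, and Section \ref{sec:combi} counts these diagrams. Propositions \ref{prop:norm} and \ref{prop:trace} are proved in Sections \ref{sec:norm} and \ref{sec:trace}. Section \ref{sec:mix} contains the proofs of Theorem \ref{thm:mix} and Corollary \ref{cor:mps}. The Gaussian model is treated in Section \ref{sec:gauss}.

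\section{Expectation of a product of centered entries.}\label{sec:wg}

\begin{defin}
Let $S$ be a finite set of integers. A \emph{diagram} on $S$ consists of a permutation $\sigma$ of $S$ and a sequence of $\ell\geqslant0$ transpositions $w_1,\dots,w_\ell$ of $S$ which is \emph{monotone}: $w_i=(u_i\ v_i)$ with $u_i<v_i$ and $v_1\leqslant\dots\leqslant v_\ell$. We set $\tau=\sigma w_1\cdots w_\ell$.

A point $s\in S$ is \emph{idle} if $\sigma(s)=s$ and no $w_i$ moves $s$. A diagram is \emph{active} if it has no idle point.
\end{defin}

Fix indices $x_s,x'_s,y_s,y'_s\in[N]$ for $s\in S$, and put $\zeta_s=U_{x_sy_s}\overline{U_{x'_sy'_s}}$. The \emph{weight} of a diagram is
\[
W=(-1)^\ell N^{-|S|-\ell}\prod_{s\in S}\mathbf 1\{x_s=x'_{\sigma(s)}\}\,\mathbf 1\{y_s=y'_{\tau(s)}\}.
\]
The only external result we use is that, for $|S|\leqslant N$,
\begin{equation}\label{eq:wg}
\E\prod_{s\in S}\zeta_s=\sum_{\text{diagrams on }S}W .
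\end{equation}
This is the Weingarten formula \cite{Col,CS}, with the Weingarten function expanded in monotone factorizations \cite{Nov,MN}. The series converges absolutely, because the sum of $N^{-\ell}$ over all monotone sequences equals $\prod_{j=0}^{|S|-1}(1-j/N)^{-1}$.

The next lemma is a form of the centered Weingarten calculus of Bordenave and Collins \cite{BC}.

\begin{lem}\label{lem:centered}
For $|S|\leqslant N$,
\[
\E\prod_{s\in S}(\zeta_s-\E\zeta_s)=\sum_{\text{active diagrams on }S}W .
\]
\end{lem}

\begin{proof}
Let $S'\subset S$. Deleting $S'$ is a bijection from the diagrams on $S$ in which all points of $S'$ are idle to the diagrams on $S\setminus S'$. An idle point $s$ is fixed by both $\sigma$ and $\tau$. It therefore contributes the factor $\delta_{x_sx'_s}\delta_{y_sy'_s}/N=\E\zeta_s$ to the weight. By \eqref{eq:wg}, the total weight of the diagrams in which $S'$ is idle is
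\[
\prod_{s\in S'}\E\zeta_s\cdot\E\prod_{s\notin S'}\zeta_s .
\]
Multiply by $(-1)^{|S'|}$, sum over $S'$, and use inclusion--exclusion.
\end{proof}

If no $w_i$ moves $s$, then $\sigma(s)=\tau(s)$. So in an active diagram on $[p]$, every fixed point of $\sigma$ or of $\tau$ is moved by some $w_i$. Consequently,
\begin{equation}\label{eq:fix}
\sigma\text{ and }\tau\text{ each have at most }2\ell\text{ fixed points,}\qquad\text{and}\qquad k^{\#\sigma-p-\ell}\leqslant k^{-p/2}.
\end{equation}
The last inequality holds because all other cycles have length at least two, so that $\#\sigma\leqslant p/2+\ell$.

\section{Combinatorics of diagrams.}\label{sec:combi}

\subsection{Blocks and gluings.}

The entries of the centered channels are
\begin{equation}\label{eq:entry}
\Psi_b(ii',jj')=\sum_{a=1}^k\Big(U_{(a,i),(b,j)}\overline{U_{(a,i'),(b,j')}}-\frac{\delta_{ii'}\delta_{jj'}}N\Big).
\end{equation}
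Each quantity we need is a sum of products of $q$ entries of operators $\Psi_\bb$. We call these $q$ entries \emph{blocks}. After expanding the matrix products, a block of length $t$ becomes a product of $t$ factors $\Psi_{b_s}(i_si'_s,j_sj'_s)$. Number all the factors from $1$ to $p$, block after block. Let $\gamma$ be the permutation of $[p]$ which sends each factor to the next one in its block, cyclically. It has $q$ cycles.

The symbols $i_s,i'_s,j_s,j'_s$ are the four \emph{slots} of $s$. A \emph{gluing} is a perfect matching $\Gamma$ of the $4p$ slots which contains $\{j_s,i_{s+1}\}$ and $\{j'_s,i'_{s+1}\}$ whenever $s$ and $s+1$ are in the same block. It has $2q$ other pairs, which we call its \emph{end pairs}. For $b_1,\dots,b_p\in[r]$, define
\[
\Sigma_\Gamma(b_1,\dots,b_p)=\sum\ \prod_{s=1}^p\Psi_{b_s}(i_si'_s,j_sj'_s),
\]
where the sum is over all values in $[n]$ of the slots that agree on each pair of $\Gamma$. For example, let $\Gamma_0$ consist of the pairs $\{j_s,i_{\gamma(s)}\}$ and $\{j'_s,i'_{\gamma(s)}\}$. Then $\Sigma_{\Gamma_0}$ is the product of the traces of the $q$ operators.

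A diagram on $[p]$ defines another perfect matching $M(\sigma,\tau)$, whose pairs are $\{i_s,i'_{\sigma(s)}\}$ and $\{j_s,j'_{\tau(s)}\}$. The union of two perfect matchings is a disjoint union of cycles, a common pair counting as one cycle. Let $F(\Gamma)$ be the number of cycles of $\Gamma\cup M(\sigma,\tau)$.

Insert \eqref{eq:entry} into $\Sigma_\Gamma$ and apply Lemma \ref{lem:centered}. For a given diagram, the indices $a_s$ must be constant on the cycles of $\sigma$, which leaves $k^{\#\sigma}$ choices. The $b_s$ must be constant on the cycles of $\tau$. The slots must be constant on the cycles of $\Gamma\cup M(\sigma,\tau)$, which leaves $n^{F(\Gamma)}$ choices. Thus, for $p\leqslant N$,
\begin{equation}\label{eq:expansion}
\E\,\Sigma_\Gamma(b_1,\dots,b_p)=\sum_{\text{active diagrams}}(-1)^\ell\,k^{\#\sigma-p-\ell}\,n^{F(\Gamma)-p-\ell}\,\mathbf 1\{b_{\tau(s)}=b_s\ \forall s\}.
\end{equation}

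\subsection{The number of diagrams with a given defect.}

The \emph{defect} of a diagram is
\[
\chi=\ell+|\eta|,\qquad\text{where}\quad\eta=\sigma^{-1}\gamma\tau\gamma^{-1}.
\]

\begin{lem}\label{lem:count}
The defect is even. There are at most $p^{2\chi+q}$ diagrams with defect $\chi$.
\end{lem}

\begin{proof}
The signature of $\eta$ is $(-1)^\ell$, which proves the first claim. For the second, choose $\ell\in\{0,\dots,\chi\}$, then $w_1,\dots,w_\ell$, and then $\eta$ as a product of $\chi-\ell$ transpositions. There are at most $(\chi+1)(p^2/2)^\chi\leqslant p^{2\chi}$ choices. The permutation $\sigma$ must now solve
\[
\sigma^{-1}\gamma\sigma=\eta\gamma(w_1\cdots w_\ell)^{-1}.
\]
If there is a solution, the right-hand side has $q$ cycles. A solution is determined by its values at one point of each of these cycles, so there are at most $p^q$ solutions.
\end{proof}

\subsection{The power of $n$.}

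Let $\Lambda$ be the perfect matching with pairs $\{i_s,j_s\}$ and $\{i'_s,j'_s\}$. The cycles of $\Gamma\cup\Lambda$ are called the \emph{strands} of $\Gamma$. Point (3) below is the usual Euler characteristic bound for unitary integrals; see for instance \cite{MP}.

\begin{lem}\label{lem:power}
For every diagram and every gluing $\Gamma$:
\begin{enumerate}
\item $F(\Gamma_0)-p-\ell=-\chi$;
\item $F(\Gamma)-p-\ell\leqslant2q-\chi$;
\item $F(\Gamma)-p-\ell$ is at most the number of strands of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The constraints imposed by $\Gamma_0$ and $M(\sigma,\tau)$ express all the slots in terms of $i_1,\dots,i_p$. The remaining conditions are $i_{\gamma(s)}=i'_{\gamma\tau(s)}=i_{\sigma^{-1}\gamma\tau(s)}$ for all $s$. They say that $s\mapsto i_s$ is constant on the cycles of $\eta$. Hence $F(\Gamma_0)=\#\eta=p-|\eta|$.

(2) A cycle of $\Gamma\cup M(\sigma,\tau)$ which uses no end pair of $\Gamma$ is also a cycle of $\Gamma_0\cup M(\sigma,\tau)$. There are at most $2q$ other cycles.

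(3) A \emph{switch} in a perfect matching replaces two pairs by two other pairs on the same four points. It changes the number of cycles of the union with $\Gamma$ by at most one. We can pass from $M(\sigma,\tau)$ to $M(\sigma,\sigma)$ by $\ell$ switches, one for each $w_i$. We can then pass to $\Lambda$ by $p$ switches, replacing $\{i_s,i'_{\sigma(s)}\}$ and $\{j_s,j'_{\sigma(s)}\}$ by $\{i_s,j_s\}$ and $\{i'_{\sigma(s)},j'_{\sigma(s)}\}$.
\end{proof}

\section{Proof of Proposition \ref{prop:norm}.}\label{sec:norm}

\subsection{The trace method.}

Let $A=\sum_\bb c(\bb)\Psi_\bb$, and set
\[
m=\lceil\log n\rceil,\qquad q=2m,\qquad p=2mt .
\]
Since $t\leqslant n^{1/3}$, we have $4\leqslant\Delta p^2\leqslant n/2$. With the convention $x_{m+1}=x_1$,
\[
\Vert A\Vert^{2m}\leqslant\tr(AA^*)^m=\sum_{x_1,y_1,\dots,x_m,y_m\in[n]^2}\ \prod_{u=1}^mA(x_u,y_u)\,\overline{A(x_{u+1},y_u)} .
\]
As $c$ is real, \eqref{eq:entry} gives $\overline{A(ii',jj')}=A(i'i,j'j)$. The right-hand side is therefore
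\[
\sum_{\bb^1,\dots,\bb^{q}\in[r]^t}c(\bb^1)\cdots c(\bb^q)\,\Sigma_\Gamma(\bb^1,\dots,\bb^q)
\]
for a gluing $\Gamma$ of $q$ blocks of length $t$. This gluing has exactly two strands. One passes through the first coordinates of $x_1,y_1,x_2,y_2,\dots$, and the other through their second coordinates.

Fix an active diagram in \eqref{eq:expansion}. By the assumption on $c$, the sum over the words is bounded in absolute value by
\[
\sum_{b_1,\dots,b_p}\mathbf 1\{b_{\tau(s)}=b_s\ \forall s\}\prod_{s=1}^p\alpha_{b_s}^{1/2}
=\prod_{\mathfrak c\text{ cycle of }\tau}\ \sum_{b=1}^r\alpha_b^{|\mathfrak c|/2}.
\]
A cycle of length at least two contributes at most $1$, and a fixed point contributes at most $\sqrt\Delta$. By \eqref{eq:fix}, the product is at most $\Delta^\ell\leqslant\Delta^\chi$.

\subsection{Asymptotic analysis.}

Combining this bound with \eqref{eq:fix} and Lemmas \ref{lem:count} and \ref{lem:power}, we get
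\[
\E\Vert A\Vert^{2m}\leqslant k^{-mt}\,p^{2m}\sum_{\chi\geqslant0}(\Delta p^2)^\chi\,n^{\min(2,\,4m-\chi)} .
\]
Up to $\chi=4m-2$, each term of the series is at least $4$ times the previous one. After that, each term is at most half the previous one. The series is thus at most $3n^2(\Delta p^2)^{4m-2}\leqslant n^2(\Delta p^2)^{4m}$, and
\[
\E\Vert A\Vert^{2m}\leqslant n^2\big(\Delta^2p^5k^{-t/2}\big)^{2m}.
\]
By Markov's inequality, $\Vert A\Vert$ exceeds $e^3\Delta^2p^5k^{-t/2}$ with probability at most $n^2e^{-6m}\leqslant n^{-4}$. Since $p\leqslant4t\log n$, the proposition follows. \qed

\section{Proof of Proposition \ref{prop:trace}.}\label{sec:trace}

\subsection{Joint moments of traces.}

The map $\Psi$ preserves Hermitian matrices, so $\tr\Psi^t$ is real. For odd $t\in[T,2T]$, set
\[
Y_t=\frac{\tr\Psi^t}{\rho^t\sqrt t}.
\]
The low moments of these variables are close to those of independent standard Gaussians, as for the traces of powers of a Haar unitary \cite{DE}.

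\begin{lem}\label{lem:moments}
For odd $s,t\in[T,2T]$,
\[
\E Y_t^2=1+O(T^5/n^2),\qquad\E[Y_s^2Y_t^2]=1+2\cdot\mathbf 1\{s=t\}+O(T^6/n^2).
\]
\end{lem}

\begin{proof}
Let $q\in\{2,4\}$, let $t_1,\dots,t_q\in[T,2T]$ be odd, and let $p=\sum_ut_u$. Use \eqref{eq:expansion} with the gluing $\Gamma_0$, and sum over the $b_s$ with weights $\beta_{b_s}$. By Lemma \ref{lem:power}(1),
\begin{equation}\label{eq:traces}
\E\prod_{u=1}^q\tr\Psi^{t_u}=\sum_{\text{active diagrams}}(-1)^\ell\,n^{-\chi}\,k^{\#\sigma-p-\ell}\prod_{\mathfrak c\text{ cycle of }\tau}\Tr\beta^{|\mathfrak c|}.
\end{equation}
We have $\Tr\beta=1$, $\Tr\beta^2\geqslant1/\Delta$, and $\Tr\beta^j\leqslant(\Tr\beta^2)^{j/2}$ for $j\geqslant2$. By \eqref{eq:fix}, each term of \eqref{eq:traces} is at most $\rho^p(\Delta/n)^\chi$ in absolute value. By Lemma \ref{lem:count}, the diagrams with non-zero defect contribute at most
\[
\rho^pp^q\sum_{\chi\geqslant2}(\Delta p^2/n)^\chi=O(\rho^pT^{q+4}/n^2).
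\]

An active diagram with $\chi=0$ is simply a permutation $\sigma=\tau$ which commutes with $\gamma$ and has no fixed point. There are at most $p^q$ of them. Each contributes at most $\rho^pk^{\#\sigma-p/2}$, and exactly $\rho^p$ if $\sigma$ is an involution.

Suppose that $\sigma$ is not an involution. The set of points lying in its cycles of length at least three is non-empty and invariant under $\gamma$, so it has at least $T$ elements. Then $\#\sigma\leqslant p/2-T/6$. All such permutations together contribute at most $\rho^pp^q2^{-T/6}$, which is absorbed in the previous error because $T\geqslant n^{1/10}$.

It remains to count the involutions without fixed points that commute with $\gamma$. Such an involution cannot preserve a block, since the blocks have odd length. It therefore exchanges blocks of equal length in pairs, and there are $t$ ways to exchange two blocks of length $t$. The count is $t$ for the lengths $(t,t)$, it is $st$ for $(s,s,t,t)$ with $s\neq t$, and it is $3t^2$ for $(t,t,t,t)$. Dividing by the normalizations proves the lemma.
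\end{proof}

\subsection{Conclusion.}

Let $\bar Y$ be the average of $Y_t^2$ over the odd integers $t\in[T,2T]$. There are at least $T/2$ of them, so Lemma \ref{lem:moments} gives
\[
\E(\bar Y-1)^2\leqslant C/T+CT^6/n^2\leqslant C/T .
\]
By Chebyshev's inequality, $\bar Y\geqslant1/2$ with probability at least $1-C/T$. On this event, some $t\in[T,2T]$ satisfies $|\tr\Psi^t|\geqslant\rho^t\sqrt{t/2}\geqslant\rho^t$. \qed

\section{Proofs of Theorem \ref{thm:mix} and Corollary \ref{cor:mps}.}\label{sec:mix}

Throughout this section, we work on the event \eqref{eq:good}.

\subsection{The invariant state.}

Let $T_0=\lfloor n^{1/3}\rfloor$. Since $\rho\leqslant2^{-1/2}$, we have $\Vert\Psi^{T_0}\Vert\leqslant1/2$. By submultiplicativity,
\[
\sum_{s\geqslant0}\Vert\Psi^s\Vert\leqslant2\sum_{s<T_0}\Vert\Psi^s\Vert\leqslant C(\log n)^5 .
\]
Lemma \ref{lem:alg}(3) then gives the only information we need about $\pi_\star$:
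\begin{equation}\label{eq:purity}
\Vert\pi_\star\Vert_2\leqslant\frac{C(\log n)^5}{\sqrt n}.
\end{equation}

\subsection{Upper bound on the distance.}

For $\bb\in[r]^t$, let $z(\bb)=\log(k^t/\beta(\bb))$. When $\bb$ has law $\beta(\cdot)$, the variable $z(\bb)$ has the law of $Z_t$. Put $y=\nu\log n+a_n$ and
\[
A_t=\sum_{\bb:\ z(\bb)>y}\beta(\bb)\Psi_\bb .
\]
The coefficients in this sum satisfy $\beta(\bb)^2\leqslant k^te^{-y}\beta(\bb)$. Let $t_0=\lceil4\log n\rceil$. We apply Proposition \ref{prop:norm} with $\alpha=\beta$, after dividing the coefficients by $(k^te^{-y})^{1/2}$. Outside an event of probability at most $2t_0n^{-4}$, for both values of $\nu$ and all $t\leqslant t_0$,
\[
\Vert A_t\Vert\leqslant C(\log n)^{10}e^{-y/2}=\frac{C\,n^{-\nu/2}}{\log n}.
\]

Let $\xi$ be an input state and $X=\xi-\pi_\star\otimes\Tr_1\xi$. Then $\Tr_1X=0$ and $\Vert X\Vert_2\leqslant\Vert X\Vert_1\leqslant2$. Lemma \ref{lem:alg}(1), applied to each $n\times n$ block of $X$, gives
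\[
(\Phi^t\otimes\id)(X)=(A_t\otimes\id)(X)+\sum_{\bb:\ z(\bb)\leqslant y}\beta(\bb)\,(\Phi_\bb\otimes\id)(X).
\]
The first term is a matrix of size $n^\nu$, so its trace norm is at most $n^{\nu/2}\Vert A_t\Vert\Vert X\Vert_2\leqslant C/\log n$. Channels contract the trace norm, so the second term has trace norm at most $2\,\mathbb P(Z_t\leqslant y)$. This proves the upper bound for $t\leqslant t_0$.

Finally, $Z_{t_0}\geqslant t_0\log2>y$, so $d_\nu(t_0)\leqslant C/\log n$. As $d_\nu$ is non-increasing, the bound holds for $t>t_0$ as well.

\subsection{Lower bound on the distance.}

Now put $y=\nu\log n-a_n$. Let $\xi$ be any pure state if $\nu=1$, and a maximally entangled state if $\nu=2$. In both cases $\Tr_1\xi=I/n^{\nu-1}$.

Each state $(\Phi_\bb\otimes\id)(\xi)$ has rank at most $k^t$. A word with $z(\bb)\leqslant y$ has $\beta(\bb)\geqslant k^te^{-y}$, so there are at most $e^yk^{-t}$ such words. Let $Q$ be the orthogonal projection onto the sum of the ranges of the corresponding states. Its rank is at most $e^y$, and
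\[
\Tr\big[Q\,(\Phi^t\otimes\id)(\xi)\big]\geqslant\mathbb P(Z_t\leqslant y).
\]
On the other hand, the Cauchy--Schwarz inequality and \eqref{eq:purity} give
\[
\Tr\big[Q\,(\pi_\star\otimes I/n^{\nu-1})\big]\leqslant C\,e^{y/2}\,n^{-\nu/2}(\log n)^5\leqslant C/\log n .
\]
The difference between these two traces is at most $d_\nu(t)$. This proves Theorem \ref{thm:mix}. \qed

\subsection{Decay of correlations.}\label{sec:mps}

Let $V:\C^n\to\C^k\otimes\C^n$ be the isometry with blocks $K_{a1}$, and let $V_u:\C^n\to(\C^k)^{\otimes u}\otimes\C^n$ be its $u$-fold iterate. For an observable $O$ on $u$ consecutive sites, define
\[
\mathcal E_O(X)=\Tr_{(\C^k)^{\otimes u}}\big[(O\otimes I)V_uXV_u^*\big],\qquad\langle O\rangle=\Tr\mathcal E_O(\pi_\star).
\]
This is the matrix product state of Corollary \ref{cor:mps}. Note that $\mathcal E_I=\Phi^u$, and that $\mathcal E_O$ is a positive map when $O\geqslant0$.

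Let $O$ precede $O'$ on the chain, and set $X=\mathcal E_{O-\langle O\rangle I}(\pi_\star)$. This matrix is traceless, so
\[
\langle OO'\rangle-\langle O\rangle\langle O'\rangle=\Tr\mathcal E_{O'}\Phi^t(X)=\Tr\mathcal E_{O'}\Psi^t(X).
\]
The absolute value of the last expression is at most $\Vert O'\Vert\,\Vert\Psi^t(X)\Vert_1\leqslant\Vert O'\Vert\sqrt n\,\Vert\Psi^t\Vert\,\Vert X\Vert_2$.

Put $P=2\Vert O\Vert\pi_\star$. By positivity, $-P\leqslant X\leqslant P$. Hence $\Tr P^2-\Tr X^2=\Tr[(P-X)(P+X)]\geqslant0$, that is, $\Vert X\Vert_2\leqslant2\Vert O\Vert\Vert\pi_\star\Vert_2$. Corollary \ref{cor:mps} now follows from \eqref{eq:good} and \eqref{eq:purity}. \qed

\section{Proof of Theorem \ref{thm:gauss}.}\label{sec:gauss}

In this section $k$ is fixed, $\rho=k^{-1/2}$, and $\Psi=\Theta-D$. By Wick's formula, \eqref{eq:wg} holds for the Gaussian entries if we keep only the diagrams with $\ell=0$. The arguments of Sections \ref{sec:wg}--\ref{sec:trace} therefore apply with $r=1$ and with fewer terms in the error bounds. In particular, \eqref{eq:good} and Proposition \ref{prop:trace} remain true.

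Lemma \ref{lem:alg} is no longer available. As in \cite{Coste}, we conclude by a rank-one perturbation argument. Indeed, $D$ is the orthogonal projection onto the unit vector $J=I/\sqrt n$.

\subsection{The rank-one term.}

Define the real numbers $\mu_s=\Tr[J\Psi^s(J)]=n^{-1}\sum_{i,j}\Psi^s(ii,jj)$.

\begin{lem}\label{lem:mu}
For $1\leqslant s\leqslant n^{1/3}$, we have $\E\mu_s^2\leqslant Cn^{-2}s^{10}\rho^{2s}$.
\end{lem}

\begin{proof}
We have $n^2\mu_s^2=\Sigma_\Gamma$ for a gluing of $q=2$ blocks, with $p=2s$. Its end pairs are $\{i_u,i'_u\}$ for the first factor $u$ of each block, and $\{j_u,j'_u\}$ for the last one.

Each pair of $M(\sigma,\sigma)$ joins a primed slot to an unprimed one, and the only such pairs in $\Gamma$ are its end pairs. An end pair belongs to $M(\sigma,\sigma)$ only if $\sigma(u)=u$, which is impossible for an active diagram with $\ell=0$. So every cycle of $\Gamma\cup M(\sigma,\sigma)$ contains at least four slots, and $F(\Gamma)\leqslant p$. Together with \eqref{eq:fix} and Lemmas \ref{lem:count} and \ref{lem:power}(2), this gives
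\[
n^2\,\E\mu_s^2\leqslant k^{-s}\sum_{\chi\geqslant0}p^{2\chi+2}\,n^{\min(0,\,4-\chi)}\leqslant Cp^{10}k^{-s}.\qedhere
\]
\end{proof}

Put $\varepsilon=n^{-1/10}$, $R=(1-\varepsilon)/\rho$ and $T_0=\lfloor n^{1/3}\rfloor$. By Lemma \ref{lem:mu},
\[
\E\sum_{s=1}^{T_0}|\mu_s|R^s\leqslant Cn^{-1}\varepsilon^{-6}=Cn^{-2/5}.
\]
On the event \eqref{eq:good}, we have $\Vert\Psi^s\Vert\leqslant n^2\rho^s$ for $s\leqslant T_0$. For $s>T_0$, submultiplicativity then gives
\[
|\mu_s|R^s\leqslant\Vert\Psi^s\Vert R^s\leqslant n^{4s/T_0}(1-\varepsilon)^s\leqslant e^{-s\varepsilon/2}.
\]
So, with probability tending to one, the spectral radius of $\Psi$ is less than $1/R$, and $\sum_{s\geqslant1}|\mu_s|R^s\leqslant n^{-1/3}$. We work on this event.

\subsection{Locating the eigenvalues.}

For $|z|\leqslant R$, the map $\id-z\Psi$ is invertible. Since $D$ has rank one,
\begin{equation}\label{eq:det}
\det(\id-z\Theta)=\det(\id-z\Psi)\,g(z),\qquad g(z)=1-z-\sum_{s\geqslant1}\mu_sz^{s+1}.
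\end{equation}
On this disk, $g(z)=1-z+O(n^{-1/3})$. Moreover $R\to\sqrt k>1$. By Rouch\'e's theorem, $g$ has exactly one zero $z_1$ in the disk, and $z_1=1+O(n^{-1/3})$. Therefore
\[
\lambda_1(\Theta)=1/z_1\to1\qquad\text{and}\qquad|\lambda_2(\Theta)|\leqslant1/R=\rho+o(1).
\]

For the lower bound, write $g(z)=(1-z/z_1)g_1(z)$. We have $g_1=1+O(n^{-1/3})$ on the circle $|z|=R$, and hence on the whole disk by the maximum principle. Take logarithms in \eqref{eq:det} near $z=0$ and compare the coefficients of $z^t$. Cauchy's estimate for $\log g_1$ gives
\[
\Big|\sum_{j\geqslant2}\lambda_j(\Theta)^t-\tr\Psi^t\Big|\leqslant Ct\,n^{-1/3}R^{-t}.
\]
Let $T=\lceil1/\varepsilon\rceil$. For $t\in[T,2T]$ we have $R^{-t}\leqslant C\rho^t$, so the right-hand side is at most $\rho^t/2$. By Proposition \ref{prop:trace}, with probability tending to one, some such $t$ satisfies $n^2|\lambda_2(\Theta)|^t\geqslant\rho^t/2$. Thus
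\[
|\lambda_2(\Theta)|\geqslant\rho\,(2n^2)^{-1/T}=\rho-o(1),
\]
which proves Theorem \ref{thm:gauss}. \qed

\end{document}
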